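# Small points in cyclotomic extensions of fields of bounded root discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study points of small height which have bounded degree over $F(\mu)$, where $F$ is an algebraic field of bounded root discriminant and $\mu$ is the group of all roots of unity. Below a height threshold independent of $F$, these points come from a finite layer of the cyclotomic tower, up to roots of unity. The main tool is a form of Loxton's theorem which allows small denominators and a few large conjugates. Combined with the recent solution of Ellenberg's question, the result gives the relative Bogomolov property for $F(\mu)$.

## 1. Introduction

A set of algebraic numbers has the *Bogomolov property* (B) if the nonzero values of the Weil height $h$ on it are bounded away from zero. Ellenberg asked the following question ([E], Question 15):

> *Let $S$ be a finite set of primes. Does the maximal tamely ramified extension of $\mathbb Q$ unramified outside $S$ have property (B)?*

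Jha and Thangadurai [JT], and independently Chen [C], deduced a positive answer from the spectral height inequality of OpenAI [O]. The theorem of [JT] applies to every field $F$ of *bounded root discriminant*, meaning that the root discriminants of the number fields inside $F$ are bounded. It also covers points of bounded degree over $F$.

The field $\mathbb Q(\mu)$ has unbounded root discriminant. It has property (B) by Amoroso and Dvornicich [AD], and points of bounded degree over it were treated by Amoroso and Zannier [AZ]. We consider the common generalization of these results.

**Cyclotomic Problem.** *Let $F$ have bounded root discriminant and let $R\ge1$. Does the set of numbers of degree at most $R$ over $F(\mu)$ have property (B)?*

Adjoining roots of unity can destroy property (B), as it does for the field of totally real numbers [Sc], [AN]. For Galois $F$, two partial answers were known. Amoroso, David and Zannier [ADZ] settle the case $R=1$ when $F$ has bounded local degrees at some prime. Theorem H of [JT] allows roots of unity whose orders involve only finitely many primes.

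The remaining difficulty is a point ramified at a large prime $\ell$. For such a point, the inertia congruence of [AD] and the spectral inequality both give bounds that tend to zero with $\ell$. The Frobenius congruence of [AD] is unavailable because $F$ is not abelian.

### Main results

**Theorem A** [Th. 5.1]. *For every $R\ge1$ there is $\varepsilon_R>0$, depending only on $R$, with the following property. For every field $F$ of bounded root discriminant there is an integer $M$ such that, whenever $\alpha\neq0$ satisfies*
$$[F(\mu,\alpha):F(\mu)]\le R\qquad\text{and}\qquad h(\alpha)\le\varepsilon_R,$$
*some $\xi\alpha$ with $\xi\in\mu$ has degree at most $R$ over $F(\mu_M)$.*

As in [AD], we lower the cyclotomic level by multiplying by roots of unity, but we use no congruences. High in the tower, a step $T(\zeta)/T$ has almost the largest possible discriminant. This limits the denominators of all minors of a multiplication matrix. The product formula then forces random submatrices to have small rank, and it follows that the multiplier is a short sum of powers of $\zeta$ (Proposition 4.3).

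For cyclotomic integers with bounded conjugates, the existence of such short sums is Loxton's theorem [L]. The idea of following it with a theorem on subvarieties of tori is due to Dvornicich and Zannier [DZ].

In section 6 we obtain the following consequences.

**Theorem B** [Cor. 6.1]. *Let $K$ be any number field. Up to multiplication by roots of unity, only finitely many $\alpha\ne0$ of degree at most $R$ over $K(\mu)$ satisfy $h(\alpha)\le\varepsilon_R$.*

The threshold here is independent of $K$, whereas the lower bound of [AZ] necessarily depends on $K$.

**Theorem C** [Cor. 6.3, 6.4]. *The Cyclotomic Problem has a positive answer. Moreover, let $K_S^t$ be the maximal tame extension of a number field $K$ unramified outside a finite set $S$ of rational primes. Then*
$$h(\alpha)\ge c(K)\prod_{p\in S}p^{-1}\qquad\text{for all }\alpha\in K_S^t(\mu)^\times\setminus\mu,$$
*where $c(K)>0$ depends only on $K$.*

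Beyond basic number theory and linear algebra, Theorems A and B use only a theorem of Bombieri and Zannier [BZ]. Theorem C also uses [JT], and therefore depends on the recent preprint [O]. We know [O] and [C] only through [JT] and have not verified them. Our method does not reach the maximal abelian extension of a number field other than $\mathbb Q$.

### Notation

- All fields lie in $\overline{\mathbb Q}$. The letters $K,L,T$ denote number fields. Ramification refers to finite primes.
- $F_n=F(\mu_n)$ and $F_\infty=F(\mu)$.
- $h=h_{\rm fin}+h_\infty$ is the absolute logarithmic Weil height, split into its finite and archimedean parts.
- $D_T=[T:\mathbb Q]^{-1}\log|\operatorname{disc}T|$.
- $D_{L/T}=D_L-D_T=[L:\mathbb Q]^{-1}\log N\mathfrak D_{L/T}$, where $\mathfrak D_{L/T}$ is the different.
- $D^{(p)}_{L/T}$ is the contribution of the primes above $p$ to $D_{L/T}$.
- $s_1(A)\ge s_2(A)\ge\dots$ are the singular values of a complex matrix $A$, and $\|A\|^2=\sum_i s_i(A)^2=\sum_{i,j}|A_{ij}|^2$.

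## 2. Discriminants in cyclotomic towers

**Lemma 2.1.** *Let $L/T$ be an extension of number fields and $p$ a prime.*

1. *$D^{(p)}_{L/T}$ is nonnegative and additive in towers.*
2. *$D^{(p)}_{LT'/T'}\le D^{(p)}_{L/T}$ for every finite extension $T'/T$.*
3. *Suppose $L/T$ is tame above $p$, and all primes of $T$ above $p$ have ramification index at least $e$ over $\mathbb Q$. Then $D^{(p)}_{L/T}\le(\log p)/e$.*
4. *If $L=T(\zeta)$ with $\zeta\in\mu$, then $D_{L/T}\le\log[L:T]$.*

*Proof.* Parts (1) and (3) follow from transitivity of the different and its value in tame extensions ([Se], Ch. III).

For (2), work locally and write $\mathcal O_{L_w}=\mathcal O_{T_v}[\gamma]$. Let $f$ and $g$ be the minimal polynomials of $\gamma$ before and after the base change. The new different divides $g'(\gamma)$. This divides $f'(\gamma)$, which generates the old different.

For (4), put $d=[L:T]$. The discriminant of $1,\zeta,\dots,\zeta^{d-1}$ is a nonzero element of the discriminant ideal of $L/T$. By Hadamard's inequality, all its conjugates have modulus at most $d^d$. ∎

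**Definition 2.2.** A *step* is a pair of positive integers $(n,q)$, where $q>1$ is a power of a prime $\ell$, and either $q=\ell$ or $\ell\mid n$. Its *defect* over $T$ is
$$\delta_T(n,q)=\log q-D_{T_{nq}/T_n}.$$
By Lemma 2.1 (2), the defect increases with $T$. For an algebraic field $F$ put $\delta_F(n,q)=\sup_{T\subset F}\delta_T(n,q)$.

The classical formula $D_{\mathbb Q(\mu_n)}=\log n-\sum_{p\mid n}\frac{\log p}{p-1}$ gives
$$\delta_{\mathbb Q}(n,q)=0\ \text{ if }\ell\mid n,\qquad \delta_{\mathbb Q}(n,q)=\frac{\log\ell}{\ell-1}\ \text{ if }\ell\nmid n.\tag{2.3}$$

**Lemma 2.4.** *For $K\subset T$ and every step $(n,q)$ we have*
$$\delta_T(n,q)-\delta_K(n,q)=D_{T_n/K_n}-D_{T_{nq}/K_{nq}}\le D^{(\ell)}_{T_n/K_n}.$$

*Proof.* Computing $D^{(p)}_{T_{nq}/K_n}$ in two ways gives
$$D^{(p)}_{K_{nq}/K_n}-D^{(p)}_{T_{nq}/T_n}=D^{(p)}_{T_n/K_n}-D^{(p)}_{T_{nq}/K_{nq}}.$$
The left side vanishes for $p\ne\ell$. Now sum over $p$. ∎

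## 3. Specification of base fields

We prove Theorem A for all fields $F$ satisfying the following condition.

**Assumption.** *For every $\delta>0$ there is an integer $M(\delta)$ such that every step $(n,q)$ with $M(\delta)\mid n$ satisfies $F_{nq}=F_n$ or $\delta_F(n,q)\le\delta$.*

*Example 3.1.* Let $F$ have bounded root discriminant. For $T\subset F$ put $r_T(n)=D_{T_n/\mathbb Q(\mu_n)}$. By Lemma 2.1 this number lies in $[0,D_T]$ and increases with $T$. It decreases when $n$ is replaced by a multiple.

Put $r(n)=\sup_T r_T(n)<\infty$. Passing to the limit over $T$ in Lemma 2.4 gives
$$\delta_F(n,q)=\delta_{\mathbb Q}(n,q)+r(n)-r(nq).$$
Choose $M$ with $r(M)\le\inf_n r(n)+\delta/2$, and divisible by every prime with $\log\ell/(\ell-1)>\delta/2$. By (2.3), every step with $M\mid n$ satisfies $\delta_F(n,q)\le\delta$.

*Example 3.2.* Let $F=K_S^t$. We show that $M(\delta)$ can be chosen independently of $S$. By Example 3.1, choose $M$ so that $\delta_K(n,q)\le\delta/2$ whenever $M\mid n$. After replacing $M$ by a multiple, we also have $\log\ell/\varphi(\ell^a)\le\delta/2$ for every prime power $\ell^a>1$ exactly dividing such an $n$.

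Let $K\subset T\subset F$, and let $(n,q)$ be a step with $M\mid n$.

- If $\ell\notin S$, then $D^{(\ell)}_{T_n/K_n}=0$.
- If $\ell\in S$ and $\ell\mid n$, then $D^{(\ell)}_{T_n/K_n}\le\delta/2$ by Lemma 2.1 (3).
- If $\ell\in S$ and $\ell\nmid n$, then $q=\ell$ and $\mu_\ell\subset F$, so $F_{nq}=F_n$.

In the first two cases Lemma 2.4 gives $\delta_F(n,q)\le\delta$.

*Example 3.3.* Let $F/\mathbb Q$ be unramified outside a finite set $S$, and suppose $\mu_{p^\infty}\subset F$ for every $p\in S$. If $\ell\in S$, then $F_{nq}=F_n$. If $\ell\notin S$, then $\delta_F(n,q)\le\delta_{\mathbb Q}(n,q)$ by Lemma 2.4. The Assumption therefore follows from (2.3).

## 4. Key Propositions

In this section $q\ge2$ is an integer and $\zeta$ is a root of unity with $\eta=\zeta^q\in T$. Put
$$L=T(\zeta),\qquad d=[L:T],\qquad \Delta=\log q-\frac dq\,D_{L/T}.$$
Lemma 2.1 (4) gives $\Delta\ge(1-d/q)\log q$, so
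$$(1-2\Delta)q\le d\le q.\tag{4.1}$$

Let $X$ be the matrix of multiplication by $x$ on $T[x]/(x^q-\eta)$, in the basis $1,x,\dots,x^{q-1}$. We index rows and columns by $\mathbb Z/q$. Conjugation by $X^t$ translates the positions of the nonzero entries of a matrix by $(t,t)$.

A *random $m$-submatrix* is obtained by drawing $m$ row indices and $m$ column indices independently and uniformly, and discarding repetitions.

**Lemma 4.2.** *For every integer $C\ge1$ there is an integer $W$ with the following property. Let $q\ge W$ and $m=\lfloor q/W\rfloor$. Let $A$ be a matrix over $T$ commuting with $X$, whose random $m$-submatrix has expected rank at most $Cm^2/q$. Then*
$$\operatorname{rank}(A-g(X))\le q/3$$
*for some $g\in T[x]$ with at most $W$ nonzero terms.*

*Proof.* Put $H=1000C^2$ and $W=1000CH^2$.

*Step 1. The matrix $A$ is sparse up to small rank.* Let $i_1,\dots,i_m$ and $j_1,\dots,j_m$ be the random indices. Write $\rho(a,b)$ for the rank of the matrix $A[I,J]$ with rows $I=(i_1,\dots,i_a)$ and columns $J=(j_1,\dots,j_b)$.

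Fix $0\le a,b<m$. Call a row $i$ *new* if $A[i,J]$ is outside the row space of $A[I,J]$, and *old* otherwise. Use the same terms for columns. Choose $Y$ with $A[I,J]\,Y\,A[I,J]=A[I,J]$, and put
$$E=A[\,\cdot\,,J]\;Y\,A[I,\,\cdot\,].$$
This matrix has rank at most $m$.

Adjoin a row $i$ and a column $j$ to $A[I,J]$. The rank increases by two if both are new, and by one if exactly one is new. If both are old, it increases by one when $A_{ij}\ne E_{ij}$ and is unchanged otherwise.

Let $U_{a,b}$ count the pairs $(i,j)$ with both indices old and $A_{ij}\neq E_{ij}$. The preceding paragraph gives
$$\mathbb E\big[\rho(a+1,b+1)-\rho(a+1,b)-\rho(a,b+1)+\rho(a,b)\big]=q^{-2}\,\mathbb E\,U_{a,b}.$$
The left sides sum to $\mathbb E\,\rho(m,m)\le Cm^2/q$. Hence the mean of $U_{a,b}$, over $a,b$ and the random indices, is at most $Cq$.

Similarly, the expected number of new rows is $q\,\mathbb E[\rho(a+1,b)-\rho(a,b)]$, whose mean over $a$ is at most $Cm$. The same holds for columns. By Markov's inequality, some outcome has $U_{a,b}\le3Cq$ and at most $6Cm$ new rows and columns in total.

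For this outcome, let $Z$ agree with $A-E$ where both indices are old, and vanish elsewhere. Then $Z$ has at most $3Cq$ nonzero entries, and
$$\operatorname{rank}(A-Z)\le m+6Cm\le7Cq/W.$$

*Step 2. The sparse part is almost invariant.* Call $u\in\mathbb Z/q$ *heavy* if row $u$ or column $u$ of $Z$ has more than $H$ nonzero entries. The set $\mathcal H$ of heavy indices has at most $6Cq/H$ elements. Let $Z'$ be obtained by setting these rows and columns to zero. Then $\operatorname{rank}(Z-Z')\le12Cq/H$.

Put $Z_t=X^tZX^{-t}$ and $Z'_t=X^tZ'X^{-t}$. Since $A$ commutes with $X$, we have $\operatorname{rank}(Z-Z_t)\le14Cq/W$.

Consider the submatrix of $Z'-Z'_t$ on the indices outside $\mathcal H\cup(\mathcal H+t)$. It is also a submatrix of $Z-Z_t$, and has at most $2H$ nonzero entries in each row and column. Such a matrix of rank $r$ has at most $2Hr$ nonzero columns, as one sees by choosing $r$ rows spanning its row space. It therefore has at most $4H^2r$ nonzero entries. In our case this is at most $56CH^2q/W$.

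Every other nonzero entry of $Z'-Z'_t$ comes from an entry of $Z'$ with an index in $\mathcal H+t$, or from an entry of $Z'_t$ with an index in $\mathcal H$. Averaged over $t$, there are at most $2\cdot3Cq\cdot12C/H$ of these. Thus the mean number of nonzero entries of $Z'-Z'_t$ is at most $\lambda q$, where
$$\lambda=\frac{56CH^2}{W}+\frac{72C^2}{H}=0.128.$$

*Step 3. Choice of $g$.* Write $Z'=\sum_{k=0}^{q-1}\operatorname{diag}(z_k)X^k$ with functions $z_k:\mathbb Z/q\to T$. Conjugation by $X^t$ translates each $z_k$ by $t$. By Step 2, there is $u_0$ such that
$$\#\{(k,u):z_k(u)\ne z_k(u_0)\}\le\lambda q.$$
Put $g=\sum_k z_k(u_0)x^k$. Its terms correspond to the nonzero entries in row $u_0$ of $Z'$, so there are at most $H\le W$ of them. Finally,
$$\operatorname{rank}(A-g(X))\le\Big(\frac{7C}W+\frac{12C}H+\lambda\Big)q\le\frac q3.\qquad∎$$

For $B\ge1$ and $\beta\in L$ define
$$h_B(\beta)=h_{\rm fin}(\beta)+\frac1{[L:\mathbb Q]}\sum_{\sigma:L\to\mathbb C}\log^+\frac{|\sigma\beta|}{B}.$$
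This vanishes exactly when $\beta$ is an algebraic integer whose conjugates all have modulus at most $B$.

**Proposition 4.3.** *For every integer $B\ge1$ there are $W$ and $\varepsilon>0$, depending only on $B$, with the following property. If $\Delta\le\varepsilon$ and $h_B(\beta)\le\varepsilon$, then $\beta$ is a sum of at most $W$ terms $c\zeta^a$ with $c\in T$.*

*Proof.* Take $W$ from Lemma 4.2 with $C=120B^2+1$. The assertion is trivial for $q<W$, so assume $q\ge W$. Put $t=[T:\mathbb Q]$.

Write $T[x]/(x^q-\eta)=L\times L'$, where $L'$ is an étale $T$-algebra, possibly zero. Let $A$ be the matrix of multiplication by $(\beta,0)$. It is a polynomial in $X$.

*Step 1. A lower bound for minors.* Consider the lattices
$$\Lambda=\mathcal O_T[x]/(x^q-\eta)\ \subset\ \mathcal O_L\times\mathcal O_{L'}\ \subset\ \Lambda'=(\mathcal O_L+\beta\mathcal O_L)\times\mathcal O_{L'}.$$
The discriminant of $\Lambda$ over $\mathcal O_T$ has norm $q^{qt}$. That of the middle lattice has norm at least $\exp(tdD_{L/T})$. So the first inclusion has index at most $\exp(tq\Delta/2)$. The second has index $\exp(td\,h_{\rm fin}(\beta))$.

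Up to sign, a minor of $A$ is the determinant of $q$ vectors chosen among the $x^i$ and the $Ax^j$. All these vectors lie in $\Lambda'$. Hence every nonzero minor $\theta$ has $|N_{T/\mathbb Q}\theta|\ge[\Lambda':\Lambda]^{-1}$, and so
$$\frac1t\sum_{\tau:T\to\mathbb C}\log|\tau\theta|\ \ge\ -q\Big(\frac\Delta2+h_{\rm fin}(\beta)\Big).\tag{4.4}$$

*Step 2. An upper bound for minors.* Fix $\tau$. The matrix $\tau X$ is unitary, so $\tau A$ is normal. Its eigenvalues are the $\sigma\beta$ with $\sigma$ extending $\tau$, together with $q-d$ zeros.

Split it spectrally as $\tau A=P_\tau+Q_\tau$, where $P_\tau$ retains the eigenvalues of modulus at most $2B$ and $Q_\tau$ retains the others. In particular $\|P_\tau\|^2\le4B^2q$.

Let $A'$ be a submatrix of $A$ of rank $r\ge1$, with a nonzero $r\times r$ minor $\theta$. Let $P'_\tau$ and $Q'_\tau$ be the corresponding submatrices. We have $|\tau\theta|\le\prod_{i\le r}s_i(\tau A')$. Weyl's inequality gives
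$$s_{2i}(\tau A')\le s_{2i-1}(\tau A')\le s_i(P'_\tau)+s_i(Q'_\tau),$$
and $s_i(Q'_\tau)\le s_i(Q_\tau)$. With $e=\exp(1)$ it follows that
$$
\begin{aligned}
r+\log|\tau\theta|&\le\sum_i\log^+\big(e\,s_i(\tau A')\big)\\
&\le2\sum_i\log^+\big(2e\,s_i(P'_\tau)\big)+2\sum_i\log^+\big(2e\,s_i(Q_\tau)\big)\\
&\le4e^2\|P'_\tau\|^2+C_1\sum_{\sigma\mid\tau}\log^+\frac{|\sigma\beta|}B,
\end{aligned}
$$
where $C_1=2+2\log(2eB)/\log2$. The last line uses $2\log^+y\le y^2$ and the fact that the nonzero singular values of $Q_\tau$ exceed $2B$.

*Step 3. Conclusion.* Average over $\tau$ and use (4.4). Every submatrix $A'$ then satisfies
$$\operatorname{rank}A'\le\frac{4e^2}t\sum_\tau\|P'_\tau\|^2+(C_1+1)\varepsilon q.$$
For a random $m$-submatrix, $\mathbb E\|P'_\tau\|^2\le(m/q)^2\|P_\tau\|^2\le4B^2m^2/q$.

Take $m=\lfloor q/W\rfloor\ge q/(2W)$ and $\varepsilon=1/(4W^2(C_1+1))$. Since $16e^2<120$, the expected rank is at most $Cm^2/q$. Lemma 4.2 now gives $g$ with at most $W$ terms and $\operatorname{rank}(A-g(X))\le q/3$.

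On the factor $L$, the operator $A-g(X)$ is multiplication by $\beta-g(\zeta)$. Since $L$ is a field, this multiplication is zero or has rank $d$. By (4.1), $d>q/3$. Therefore $\beta=g(\zeta)$. ∎

We next use the following theorem of Bombieri and Zannier ([BZ]; see also [BG], Ch. 4). Let $V\subset\mathbb G_m^j$ be defined over $\overline{\mathbb Q}$ by equations of degree at most $b$. Let $V^\circ$ be the complement of the positive-dimensional cosets contained in $V$. *There are $\varepsilon>0$ and $N$, depending only on $j$ and $b$, such that at most $N$ points of $V^\circ(\overline{\mathbb Q})$ have all coordinates of height at most $\varepsilon$.*

**Lemma 4.5.** *For every $k$ there are $N$ and $\varepsilon>0$ with the following property. Let*
$$c_0y_0+\dots+c_jy_j=0,\qquad 1\le j\le k,$$
*have no nonempty proper vanishing subsum. Suppose that the $c_i\ne0$ lie in a number field $K$, and that the $y_i\ne0$ have height at most $\varepsilon$. Then every $y_i/y_0$ has degree at most $N$ over $K$.*

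*Proof.* Let $V$ be the hyperplane $c_0+c_1z_1+\dots+c_jz_j=0$ in $\mathbb G_m^j$. A point on a positive-dimensional coset in $V$ has a nonempty proper vanishing subsum. To see this, restrict the equation to a one-parameter coset through the point and collect equal powers of the parameter.

Hence all $K$-conjugates of $(y_i/y_0)_{i\ge1}$ lie in $V^\circ$. Their coordinates have height at most $2\varepsilon$, so the quoted theorem bounds their number. ∎

**Proposition 4.6.** *For every integer $R\ge1$ there are $\varepsilon'_R>0$ and an integer $q_R\ge2$ with the following property. Suppose that $q\ge q_R$ is a power of a prime $\ell$ and that $\Delta\le\varepsilon'_R$. Let $\gamma\ne0$ have degree at most $R$ over $L$ and height at most $\varepsilon'_R$. Assume that no quotient of two distinct $L$-conjugates of $\gamma$ is a root of unity. Then, for some integer $a$, the minimal polynomial of $\zeta^a\gamma$ over $L$ has coefficients in $T(\zeta^\ell)$.*

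*Proof.* Take $W$ from Proposition 4.3 with $B=R$, and $N$ from Lemma 4.5 with $k=R+W$. Put $q_R=2NW$. Throughout, $\varepsilon'_R$ is sufficiently small in terms of $R$. By (4.1), we may assume
$$d>q\Big(1-\frac1{2W}\Big)\ge NW.\tag{4.7}$$

Let $\gamma=\gamma_1,\dots,\gamma_r$ be the conjugates of $\gamma$ over $L$. The triangle inequality at each place gives
$$h_R(\gamma_1^k+\dots+\gamma_r^k)\le kR\,h(\gamma).$$
Thus Proposition 4.3 applies to these power sums for $1\le k\le R$. The same holds after multiplying $\gamma$ by a power of $\zeta$.

For $k=1$ we obtain
$$\gamma_1+\dots+\gamma_r-\sum_jc_j\zeta^{a_j}=0,$$
with at most $W$ coefficients $c_j\in T^\times$. Partition this relation into minimal vanishing subsums, and take the one containing $\gamma_1$.

Suppose this subsum involves only the $\gamma_i$. Lemma 4.5 over $\mathbb Q$ shows that some $\gamma_i/\gamma_1$ with $i\ne1$ has degree at most $N$ over $\mathbb Q$. Its height is at most $2\varepsilon'_R$. By the theorems of Northcott and Kronecker it is a root of unity, contrary to the hypothesis.

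The subsum therefore involves some $\zeta^{a_j}$. By Lemma 4.5 over $T$, the number $\gamma'=\zeta^{-a_j}\gamma$ has degree at most $N$ over $T$. Its minimal polynomial $f$ over $L$ is thus fixed by a subgroup $G\subset\operatorname{Gal}(L/T)$ of index at most $N$.

Any $2W$ or fewer powers of $\zeta$ with exponents distinct modulo $q$ are linearly independent over $T$. Indeed, the exponents leave a cyclic gap of length at least $q/(2W)$. After a common shift and reduction modulo $q$, they lie in $[0,q-q/(2W)]$, and so are smaller than $d$ by (4.7).

For $k\le R$, write the $k$-th power sum of the roots of $f$ as a sum of at most $W$ nonzero terms $c\zeta^b$, with exponents distinct modulo $q$. An element of $G$ carries this expression to another one of the same kind, for the same number. By the independence just proved, it permutes the terms. Each term therefore has degree at most $NW<d$ over $T$.

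If $\ell\nmid b$, then $T(\zeta^b)=L$, which has degree $d$. Hence every exponent $b$ is divisible by $\ell$. The power sums lie in $T(\zeta^\ell)$, and by Newton's identities so do the coefficients of $f$. ∎

## 5. Descent of small points in the cyclotomic tower

**Theorem 5.1.** *For every integer $R\ge1$ there is $\varepsilon_R>0$ with the following property. Let $F$ satisfy the Assumption. There is an integer $M$, depending only on $R$ and the function $\delta\mapsto M(\delta)$, such that every $\alpha\ne0$ with*
$$[F_\infty(\alpha):F_\infty]\le R,\qquad h(\alpha)\le\varepsilon_R$$
*satisfies $[F_M(\xi\alpha):F_M]\le R$ for some $\xi\in\mu$.*

*Proof.* Take $\varepsilon'_R\le1$ and $q_R$ from Proposition 4.6. Enlarge $q_R$ so that $(\log q)/q\le\varepsilon'_R/2$ for all $q\ge q_R$. Put
$$\varepsilon_R=\varepsilon'_R/R,\qquad M_0=q_R!\cdot M(\varepsilon'_R/2),\qquad M=q_R!\cdot M_0.$$

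Since $\mu\subset F_\infty$, the roots of unity $\omega$ for which $\omega\alpha$ is an $F_\infty$-conjugate of $\alpha$ form a group $\mu_k$. This group acts freely on the conjugates. Therefore $\gamma=\alpha^k$ has degree at most $R/k$ over $F_\infty$, and no quotient of two of its distinct conjugates is a root of unity. Also $h(\gamma)\le\varepsilon'_R$. These properties persist when $\gamma$ is multiplied by a root of unity.

Let $n$ be the least multiple of $M_0$ such that, for some $\omega\in\mu$, the minimal polynomial $f$ of $\omega\gamma$ over $F_\infty$ has coefficients in $F_n$. We claim that $n\mid M$.

Otherwise $n/M_0$ is divisible by a power of some prime $\ell$ which is at least $q_R$. Let $q$ be the least power of $\ell$ with $q\ge q_R$, and put $n'=n/q$. Then $M_0\mid n'$. Either $q=\ell$, or $\ell<q_R$ and hence $\ell\mid n'$. So $(n',q)$ is a step. By minimality of $n$ we have $F_n\ne F_{n'}$, and the Assumption gives
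$$\delta_F(n',q)\le\varepsilon'_R/2.$$

Choose a number field $K\subset F$ such that $f$ has coefficients in $L=K_n$. Put $T=K_{n'}$, and let $\zeta$ be a primitive $n$-th root of unity. We are in the setting of section 4, and Lemma 2.1 (4) gives
$$\log q-\varepsilon'_R/2\le D_{L/T}\le\log d.$$
Hence $d>q/2$. Since $d$ divides $[\mathbb Q(\mu_n):\mathbb Q(\mu_{n'})]$, which is $q$ or $q-1$, we get $d\ge q-1$. Consequently
$$\Delta\le\log q-D_{L/T}+\frac{\log q}q\le\varepsilon'_R.$$

By Proposition 4.6, the minimal polynomial of some $\zeta^a\omega\gamma$ over $L$ has coefficients in $T(\zeta^\ell)\subset F_{n/\ell}$. It is obtained from $f$ by rescaling the variable, so it is irreducible over $F_\infty$. Since $M_0\mid n/\ell$, this contradicts the choice of $n$. The claim follows.

Thus $\omega\alpha^k$ has degree at most $R/k$ over $F_M$. If $\xi^k=\omega$, then $\xi\alpha$ has degree at most $R$ over $F_M$. ∎

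Together with Example 3.1, this proves Theorem A.

## 6. Applications

### Number fields

**Corollary 6.1.** *For every number field $K$, the numbers $\alpha\ne0$ with $[K_\infty(\alpha):K_\infty]\le R$ and $h(\alpha)\le\varepsilon_R$ form finitely many classes modulo $\mu$.*

*Proof.* By Theorem A, each class contains a number of degree at most $R[K_M:\mathbb Q]$ over $\mathbb Q$. Northcott's theorem applies. ∎

### Fields of bounded root discriminant

Say that $F$ has the *relative Bogomolov property* if, for every $R$, the set of numbers of degree at most $R$ over $F$ has property (B). The remaining corollaries use the following results, which are deduced in [JT] from [O], Theorem 2.1.

**Theorem 6.2** ([JT], Theorems A, 1.2 and H).

1. *A field of bounded root discriminant has the relative Bogomolov property.*
2. *If the different of $L/\mathbb Q$ divides a positive integer $k$, then $h(\alpha)>1/(10k)$ for every $\alpha\in L^\times\setminus\mu$.*
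3. *Let $\mathcal B/\mathbb Q$ be Galois of bounded root discriminant. Let $\mathcal T/\mathbb Q$ be a Galois extension, ramified at finitely many primes, whose group has an open nilpotent subgroup of finite class. Then $\mathcal B\mathcal T$ has the relative Bogomolov property.*

**Corollary 6.3.** *If $F$ has bounded root discriminant, then $F(\mu)$ has the relative Bogomolov property.*

*Proof.* Fix $R$ and take $M$ from Theorem A. The field $F_M$ has bounded root discriminant, because $D_{T_M}\le D_T+D_{\mathbb Q(\mu_M)}$ by Lemma 2.1.

Let $\alpha\notin\mu\cup\{0\}$ have degree at most $R$ over $F(\mu)$. Either $h(\alpha)>\varepsilon_R$, or $\alpha$ has the same height as a nontorsion element of degree at most $R$ over $F_M$. In the second case apply Theorem 6.2 (1). ∎

**Corollary 6.4.** *For every number field $K$ there is $c(K)>0$ such that, for every finite set $S$ of primes and every $\alpha\in K_S^t(\mu)^\times\setminus\mu$,*
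$$h(\alpha)\ge c(K)\prod_{p\in S}p^{-1}.$$

*Proof.* Apply Theorem 5.1 with $R=1$. By Example 3.2, the integer $M$ depends only on $K$.

If $h(\alpha)\le\varepsilon_1$, then some $\xi\alpha$ lies in a finite tame extension $L/K_M$ unramified outside $S$. The different of $L/\mathbb Q$ divides $|\operatorname{disc}K_M|\prod_{p\in S}p$. By Theorem 6.2 (2) we may take
$$c(K)=\min\Big\{\varepsilon_1,\ \frac1{10\,|\operatorname{disc}K_M|}\Big\}.\qquad∎$$

### Nilpotent and radical towers

**Corollary 6.5.** *For $\mathcal B$ and $\mathcal T$ as in Theorem 6.2 (3), the field $\mathcal B\mathcal T(\mu)$ has the relative Bogomolov property.*

*Proof.* A prime $p$ ramified in a Galois number field $T$ contributes at least $\frac12\log p$ to $D_T$. So $\mathcal B\mathcal T$ is unramified outside a finite set $S$.

Put $F=\mathcal B\mathcal T(\mu_{p^\infty}:p\in S)$. By Example 3.3, Theorem 5.1 applies to $F$. The field $F_M$ again has the form required in Theorem 6.2 (3), and we conclude as in Corollary 6.3. ∎

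Let $\Gamma\subset\overline{\mathbb Q}^\times$ be finitely generated. Write $\Gamma^{\rm div}$ for the group of all roots of elements of $\Gamma$, and $\Gamma^{p\text{-div}}$ for the subgroup obtained by extracting $p$-power roots.

Conti, Del Corso, Plessis and Terracini prove the following criterion ([CDPT], Introduction). Suppose that:

- $\mathcal F\supset\Gamma$ is Galois over a number field;
- $\mathcal F$ is discretely valued at some place above $p$;
- $\mathcal F'\setminus\Gamma^{\rm div}$ has property (B) for every finite extension $\mathcal F'/\mathcal F$.

Then $\mathcal F(\Gamma^{p\text{-div}})\setminus\Gamma^{\rm div}$ has property (B). This lets us extend their one-prime case of Rémond's conjecture from number fields to unramified towers.

**Corollary 6.6.** *Let $K^{\rm ur}$ be the maximal unramified extension of a number field $K$. For every prime $p$, the set $K^{\rm ur}(\mu,\Gamma^{p\text{-}\mathrm{div}})\setminus\Gamma^{\rm div}$ has property (B).*

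*Proof.* Let $\mathcal F$ be generated over $K^{\rm ur}(\Gamma)$ by the roots of unity of order prime to $p$. It is Galois over $K(\Gamma)$ and discretely valued above $p$.

Every finite extension of $\mathcal F$ lies in $F(\mu)$ for some finite extension $F$ of $K^{\rm ur}$. Such an $F$ has bounded root discriminant, so Corollary 6.3 verifies the third hypothesis. Finally, $\mathcal F(\Gamma^{p\text{-div}})=K^{\rm ur}(\mu,\Gamma^{p\text{-div}})$. ∎
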